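\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\skp}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[A covariance estimate from the Poincar\'e inequality]{A Brascamp-Lieb type covariance estimate from the Poincar\'e inequality alone}
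\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a covariance estimate of Brascamp-Lieb type for every Gibbs measure that satisfies a Poincar\'e inequality and whose Hamiltonian has bounded mixed derivatives. It contains the estimate of Otto \& Menz, but needs neither weak interaction nor information on conditional measures. On $\Z^d$ it shows that an interaction of order $|i-j|^{-d-\alpha}$ produces correlations of at most the same order, for every $\alpha>0$. The best earlier result, due to Henderson \& Menz, requires $\alpha>d$ and gives half of the exponent. For finite-range interaction we find the optimal rate of exponential decay.
\end{abstract}

\maketitle

\section{Introduction}

This article is about covariance estimates for Gibbs measures
\[
 \mu(dx)=\frac1Z\exp(-H(x))\,dx
\]
on a product $X=X_1\times\dots\times X_N$ of finite-dimensional Euclidean spaces. Writing $\|\cdot\|$ for the norm of $L^2(\mu)$, we look for matrices $B$ such that
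\begin{equation}\label{e_cov}
 |\cov_\mu(f,g)|\le\sum_{i,j=1}^N B_{ij}\,\|\nabla_if\|\,\|\nabla_jg\|
 \qquad\text{for all } f,g\in H^1(\mu).
\end{equation}
Such an estimate is a version of the Brascamp-Lieb inequality \cite{BL} for covariances. It implies a Poincar\'e inequality (PI), and the off-diagonal entries of $B$ control the decay of correlations. Our starting point is the following result.

\begin{theorem}[Otto \& Menz, {\cite[Theorem 2.3]{M}}]\label{p_OM}
Let $H$ be smooth and a bounded perturbation of a convex function. Suppose that the conditional measures $\mu(dx_i|\bar x_i)$ satisfy the PI with constants $\rho_i>0$ independent of $\bar x_i=(x_j)_{j\ne i}$, and that $|\nabla_i\nabla_jH|\le\kappa_{ij}=\kappa_{ji}$ for $i\neq j$. If the matrix
\begin{equation}\label{e_A}
 A_{ii}=\rho_i,\qquad A_{ij}=-\kappa_{ij}\quad(i\ne j)
\end{equation}
is positive definite, then \eqref{e_cov} holds with $B=A^{-1}$.
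\end{theorem}

Positivity of $A$ means that the interaction is weak. Our main result, Theorem~\ref{p_main}, replaces this condition by the PI for $\mu$ itself. Compared with Theorem~\ref{p_OM}, which it contains,
\begin{itemize}
\item it allows interactions of any strength,
\item it assumes nothing about conditional measures,
\item and its hypothesis, the PI, is necessary for \eqref{e_cov}.
\end{itemize}
The bound on $B$ is expressed by a distance between the sites, built from the numbers $\kappa_{ij}$ and the PI constant. Proposition~\ref{p_opt} shows that, for every choice of these data, ferromagnetic Gaussian measures have correlations as large as this distance predicts. \medskip

In Section~\ref{s_exp} we treat finite-range interaction. Here it is classical that the PI gives exponential decay of correlations (cf.~\cite{SZ,BH,Y}). We determine the best possible rate as a function of the PI constant $\rho$ and the interaction strength: it is the rate of a Gaussian chain (see Proposition~\ref{p_exp}). For small $\rho$ it has order $\sqrt\rho$. This order, without the sharp constant, was found by Gosset \& Huang \cite{GH} for frustration-free quantum spin systems. For Gaussian measures the rate goes back to Demko, Moss \& Smith \cite{DMS}. \medskip

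In Section~\ref{s_alg} we treat interactions $\kappa_{ij}\lesssim|i-j|^{-\nu}$ on $\Z^d$. For diagonally dominant $A$ and $\nu>d$, decay of some order larger than $d$ was shown in \cite[Proposition 3.5]{M}. The closest earlier work is by Henderson \& Menz \cite[Theorem 2.4]{HM}, who removed the smallness of the interaction. They assume $\nu>2d$ and a PI that is uniform over all finite volumes and boundary values, and they obtain decay of order $\nu/2$. For symmetric ferromagnets with zero boundary values they also bootstrap a decay of order larger than $d$ to the order $\nu$.

We obtain the optimal order $\nu$ for every $\nu>d$ from the PI of the single measure $\mu$ (see Proposition~\ref{p_alg}). For $\nu<d+2$ the dependence on small $\rho$ is optimal too. As a consequence, the equivalence of the uniform PI and the uniform logarithmic Sobolev inequality (LSI), proved in \cite{HM} for $\nu>2d$, holds for all $\nu>d$ (see Corollary~\ref{p_LSI}). The threshold $2d$ also appears in the known bounds with full exponent for gapped quantum ground states (cf.~\cite{WH}). For Gaussian measures the order $\nu$ is Jaffard's theorem on inverse matrices \cite{Ja}; see \cite{KB} for operator-valued entries. \medskip

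Let us indicate where the tools come from. We use the covariance representation of Helffer \& Sj\"ostrand \cite{HS} in terms of the Witten Laplacian $W$ on vector fields. The difficulty is that the PI gives a gap for $W$ only on gradients (cf.~\cite{Jo}), and a gradient is no longer a gradient once it is localized to a few sites. We therefore replace $W^{-1}$ by a smooth function of $W$ that acts in the same way on gradients. Modifying $1/\lambda$ inside a spectral gap is an idea from Hastings' quasi-adiabatic continuation \cite{Ha}. We estimate the resulting operator by the exponential weights of Combes \& Thomas \cite{CT}, which Helffer and Ledoux \cite{He,L} used for weakly coupled spins. Our way of measuring weights follows Davies \cite{D}, and Lemma~\ref{p_CT} is in the spirit of the improved Combes-Thomas estimate of \cite{BCH}.

\section{The covariance estimate and its proof}\label{s_main}

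Throughout, $H$ is smooth and $e^{-H}$ is integrable. The space $H^1(\mu)$ consists of the functions $f\in L^2(\mu)$ with $\nabla f\in L^2(\mu)$, and $C_c^\infty(X)$ is dense in it. For matrices and operators, $\|\cdot\|$ is the operator norm.

\begin{assumption}\label{a_main}
The measure $\mu$ satisfies the PI with constant $\rho>0$, that is,
\begin{equation*}
 \var_\mu(f)\le\frac1\rho\,\|\nabla f\|^2\qquad\text{for all }f\in H^1(\mu). \tag{PI}
\end{equation*}
Moreover, $\kappa$ is a symmetric matrix with zero diagonal such that the bilinear form $\nabla_i\nabla_jH(x)$ has norm at most $\kappa_{ij}<\infty$ for all $x\in X$ and $i\ne j$.
\end{assumption}

To a weight $w\in\R^N$ we assign the cost
\begin{equation}\label{e_gamma}
 \gamma(w):=\Big\|\Big(\kappa_{ab}\,\big(\cosh(w_a-w_b)-1\big)\Big)_{1\le a,b\le N}\Big\|.
\end{equation}
For $\eta>0$, the distance between the sites $i$ and $j$ is
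\begin{equation}\label{e_delta}
 \delta_\eta(i,j):=\sup\{w_i-w_j\ :\ \gamma(w)\le\eta\}\in[0,\infty].
\end{equation}
It depends only on $\kappa/\eta$, and every admissible weight gives a lower bound for it. We will often use that the norm of a matrix with nonnegative entries is monotone in the entries.

\begin{theorem}[Covariance estimate]\label{p_main}
Under Assumption~\ref{a_main}, the estimate \eqref{e_cov} holds with a symmetric matrix $B$ that has the following properties.
\begin{itemize}
\item[(a)] For every integer $n\ge1$ and all $i,j$,
\begin{equation}\label{e_B}
 0\le B_{ij}\le\frac{C_n}{\rho}\ \sup_{0<t\le1}\ \exp\big(-t^{-n}-\delta_{t\rho}(i,j)\big),
\end{equation}
where $C_n$ depends only on $n$.
\item[(b)] If in addition the measures $\mu(dx_i|\bar x_i)$ satisfy the PI with constants $\rho_i$, and the matrix \eqref{e_A} satisfies $A\ge\rho\Id$, then $B_{ij}\le(A^{-1})_{ij}$ for all $i,j$.
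\end{itemize}
\end{theorem}

\begin{remark}[Connection to Theorem~\ref{p_OM}]
Under the hypotheses of Theorem~\ref{p_OM}, the measure $\mu$ satisfies the PI with some constant (cf.~\cite[Assumption 2.2]{M}). So (b) applies for small $\rho$ and gives Theorem~\ref{p_OM}.

For an example covered only by (a), take real spins on $\Z/N\Z$, $N\ge5$, and
\[
 H(x)=\sum_a\psi(3x_a-x_{a-1}-x_{a+1}).
\]
Here $\psi$ is any potential, convex or not, such that $S=\sup|\psi''|<\infty$ and $e^{-\psi}$ satisfies the PI with constant $\rho$. Then $\mu$ is the image of a product measure under a linear contraction, so Assumption~\ref{a_main} holds uniformly in $N$. However, $\sum_b\kappa_{ab}\ge14S$, while $\partial_a^2H\le11S$ forces $\rho_a\le11S$ by the Cram\'er-Rao inequality. Hence $A$ is never positive definite.
\end{remark}

\begin{remark}[Necessity of the PI]
Setting $f=g$ shows that \eqref{e_cov} implies the PI with constant $\|B\|^{-1}$.
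\end{remark}

The next statement shows that $\delta_\rho$ is the right distance for every interaction matrix $\kappa$.

\begin{proposition}[Optimality]\label{p_opt}
Fix $\kappa$, $\rho$ and two sites $i\neq j$.
\begin{itemize}
\item[(i)] There is a ferromagnetic Gaussian measure on $\R^N$ that satisfies Assumption~\ref{a_main} and
\[
 \cov_\mu(x_i,x_j)\ge\frac1{2\rho}\,e^{-\delta_\rho(i,j)}.
\]
\item[(ii)] For every $\mu$ satisfying Assumption~\ref{a_main} and all $f=f(x_i)$ and $g=g(x_j)$ in $H^1(\mu)$,
\[
 |\cov_\mu(f,g)|\le\frac2\rho\,e^{-\delta_\rho(i,j)/2}\,\|\nabla f\|\,\|\nabla g\|.
\]
\end{itemize}
\end{proposition}

\begin{remark}[Sharpness of \eqref{e_B}]
By (i), the bound \eqref{e_B} is optimal up to a constant factor whenever $e^{\delta_\rho-\delta_{t\rho}}$ grows at most polynomially in $1/t$. Section~\ref{s_alg} gives such a case. In general, $\gamma(\sqrt t\,w)\le t\gamma(w)$ for $t\le1$ yields $\delta_{t\rho}\ge\sqrt t\,\delta_\rho$, and therefore
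\[
 B_{ij}\le\frac{C_n}\rho\exp\Big(-\delta_\rho(i,j)^{\frac{2n}{2n+1}}\Big).
\]
We do not know whether \eqref{e_cov} always holds with $B_{ij}=C\rho^{-1}e^{-c\delta_\rho(i,j)}$. For functions of separated spins, truly exponential bounds are given by (ii) and by Proposition~\ref{p_exp}.
\end{remark}

As in \cite{M}, we derive the covariance estimate from a directional PI. Let $\nabla^*u=-\nabla\cdot u+\nabla H\cdot u$. The operator $\nabla^*\nabla$ is essentially self-adjoint on $C_c^\infty(X)\subset L^2(\mu)$ (see \cite[Section 3.2]{BGL}). Its closure $L$ has form domain $H^1(\mu)$. By the PI, the spectrum of $L$ lies in $\{0\}\cup[\rho,\infty)$ and the kernel consists of the constants. So for $f\in H^1(\mu)$ we can solve
\begin{equation}\label{e_phi}
 L\phi=f-\int f\,d\mu,
\end{equation}
and for $g\in H^1(\mu)$ we have
\begin{equation}\label{e_rep}
 \cov_\mu(f,g)=\skp{\nabla\phi}{\nabla g}.
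\end{equation}

\begin{theorem}[Directional PI]\label{p_dir}
Under Assumption~\ref{a_main} there is a symmetric matrix $B$ with the properties (a) and (b) of Theorem~\ref{p_main} such that, for all $f\in H^1(\mu)$ and all $i$, the solution of \eqref{e_phi} satisfies
\begin{equation}\label{e_dir}
 \|\nabla_i\phi\|\le\sum_{j=1}^NB_{ij}\,\|\nabla_jf\|.
\end{equation}
\end{theorem}

We first set up the Witten Laplacian. All Hilbert spaces are complexified. For $u,v\in C_c^\infty(X;X)$ we define, in orthonormal coordinates,
\begin{equation}\label{e_q1}
 q(u,v):=\sum_{k,l}\skp{\partial_ku^l}{\partial_kv^l}+\skp{u}{(\Hess H)\,v}.
\end{equation}
The commutation rule $\partial_k\partial_l^*-\partial_l^*\partial_k=\partial_k\partial_lH$ gives
\[
 \skp{\nabla^*u}{\nabla^*v}=\sum_{k,l}\skp{\partial_lu^k}{\partial_kv^l}+\skp u{(\Hess H)\,v},
\]
and hence
\begin{equation}\label{e_q2}
 q(u,v)=\skp{\nabla^*u}{\nabla^*v}+\sum_{k<l}\skp{\partial_ku^l-\partial_lu^k}{\partial_kv^l-\partial_lv^k}.
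\end{equation}
In particular $q\ge0$. Let $\cD_a=\{\nabla_a\zeta:\zeta\in C_c^\infty(X)\}$ and let $\cH_a$ be its closure in $L^2(\mu;X_a)$. We set $\cD=\bigoplus_a\cD_a$ and $\cH=\bigoplus_a\cH_a$, and write $\Pi_a$ for the orthogonal projection onto $\cH_a$. Note that $\nabla f\in\cH$ for all $f\in H^1(\mu)$.

On $\cD$, the form $q$ belongs to the nonnegative symmetric operator $v\mapsto\sum_a\Pi_a(Lv+(\Hess H)v)$ in $\cH$. We denote its Friedrichs extension by $W$, and we set
\[
 R:=\rho\,(W+\rho)^{-1}.
\]
Then $W\ge0$, $0\le R\le\Id$, and $\cD$ is a form core for $W$.

\begin{lemma}[Structure of $W$]\label{p_W}
Under Assumption~\ref{a_main} the following holds.
\begin{itemize}
\item[(i)] $W=\bigoplus_aW_a+\sum_{a\ne b}V_{ab}$, where $W_a$ is self-adjoint in $\cH_a$, and $V_{ab}=\Pi_aV_{ab}\Pi_b=V_{ba}^*$ satisfies $\|V_{ab}\|\le\kappa_{ab}$.
\item[(ii)] If the measures $\mu(dx_a|\bar x_a)$ satisfy the PI with constant $\rho_a$, then $W_a\ge\rho_a$.
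\item[(iii)] If $\phi\in D(L)$ and $L\phi\in H^1(\mu)$, then $\nabla\phi\in D(W)$ and $W\nabla\phi=\nabla L\phi$.
\item[(iv)] For $f\in H^1(\mu)$, the gradient $\nabla f$ lies in the spectral subspace of $W$ for $[\rho,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $V_{ab}=\Pi_a(\nabla_a\nabla_bH)\Pi_b$. By \eqref{e_q1}, for $u,v\in\cD$,
\[
 q(u,v)=\sum_aq(\Pi_au,\Pi_av)+\sum_{a\ne b}\skp u{V_{ab}v}.
\]
The last sum is a bounded form. Taking closures gives (i), where $W_a$ is the operator of the closure of $q|_{\cD_a}$.

(ii) Let $u=\nabla_a\zeta\in\cD_a$. The function $\nabla^*u$ has mean zero under each $\mu(dx_a|\bar x_a)$. Thus
\[
 \|u\|^2=\skp{\nabla^*u}{\zeta-\int\zeta\,\mu(dx_a|\bar x_a)}\le\rho_a^{-1/2}\,\|\nabla^*u\|\,\|u\|,
\]
and \eqref{e_q2} gives $q(u,u)\ge\|\nabla^*u\|^2\ge\rho_a\|u\|^2$.

(iii) Choose $\phi_k\in C_c^\infty(X)$ with $\phi_k\to\phi$ and $L\phi_k\to L\phi$ in $L^2(\mu)$. Then $\nabla\phi_k\in\cD$ converges to $\nabla\phi$. By \eqref{e_q2} we have $q(\nabla\zeta,\nabla\zeta)=\|L\zeta\|^2$ for $\zeta\in C_c^\infty(X)$, so the sequence is Cauchy in the form norm. Hence $\nabla\phi$ lies in the form domain, and for $v\in\cD$,
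\[
 q(v,\nabla\phi)=\skp{\nabla^*v}{L\phi}=\skp v{\nabla L\phi}.
\]
Since $\nabla L\phi\in\cH$ and $\cD$ is a form core, (iii) follows.

(iv) Let $R_0=\rho(L+\rho)^{-1}$. Applying (iii) to $R_0f$ gives $R\nabla f=\nabla R_0f$. By the spectral theorem for $L$, for every integer $k\ge1$,
\[
 \skp{\nabla f}{R^k\nabla f}=\skp{L^{1/2}f}{R_0^kL^{1/2}f}\le2^{-k}\|\nabla f\|^2.
\]
So the spectral measure of $R$ in the vector $\nabla f$ is carried by $[0,\frac12]$, which is the claim.
\end{proof}

We identify a weight $w\in\R^N$ with the operator $\sum_aw_a\Pi_a$. For a function $F=F(y)$ on $\R$ we put
\[
 V_w[F]:=\sum_{a\ne b}F(w_a-w_b)\,V_{ab}.
\]
For real $F$, this operator is self-adjoint if $F$ is even and skew-adjoint if $F$ is odd. Its norm is at most that of the matrix $(\kappa_{ab}|F(w_a-w_b)|)$. In particular,
\begin{equation}\label{e_V}
 |F|\le c\,(\cosh-1)\qquad\Longrightarrow\qquad\|V_w[F]\|\le c\,\gamma(w).
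\end{equation}
By Lemma~\ref{p_W}(i), for $z\in\mathbb C$ the operator $e^{zw}$ preserves $D(W)$, and
\begin{equation}\label{e_conj}
 e^{zw}We^{-zw}=W+V_w[e^{zy}-1].
\end{equation}
The function $e^y-1$ is of first order at $y=0$, so \eqref{e_V} does not apply to it. In the next lemma we control the first-order part by using the positivity of \eqref{e_conj} for imaginary $z$.

\begin{lemma}[Weighted resolvent estimate]\label{p_CT}
If $0<t\le\frac1{64}$ and $\gamma(w)\le t\rho$, then
\[
 \|e^wRe^{-w}-R\|\le8\sqrt t.
\]
\end{lemma}

\begin{proof}
Let $\tau=t^{-1/2}$. Because $e^{\pm\im\tau w}$ is unitary and $W\ge0$, the identity \eqref{e_conj} gives
\[
 W+V_w[\cos\tau y-1]\pm\im V_w[\sin\tau y]\ge0.
\]
We have $|\cos\tau y-1|\le\tau^2y^2/2\le\tau^2(\cosh y-1)$. By \eqref{e_V}, the second term thus has norm at most $\rho$. Hence $\pm\im V_w[\sin\tau y]\le W+\rho$ as forms, that is,
\begin{equation}\label{e_sin}
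 \big\|(W+\rho)^{-1/2}\,V_w[\sin\tau y]\,(W+\rho)^{-1/2}\big\|\le1.
\end{equation}
Next, $0\le e^y-1-y\le2(\cosh y-1)$ and $|y-\tau^{-1}\sin\tau y|\le\tau y^2/2$. So \eqref{e_V} yields
\begin{equation}\label{e_rest}
 \big\|V_w[e^y-1-\tau^{-1}\sin\tau y]\big\|\le(2+\tau)\,t\rho.
\end{equation}
Let $T=(W+\rho)^{-1/2}V_w[e^y-1](W+\rho)^{-1/2}$. By \eqref{e_sin} and \eqref{e_rest},
\[
 \|T\|\le\tau^{-1}+(2+\tau)t\le4\sqrt t\le\tfrac12.
\]
By \eqref{e_conj}, for $u\in D(W)$,
\[
 (W+\rho)^{-1/2}\,e^w(W+\rho)e^{-w}u=(\Id+T)(W+\rho)^{1/2}u.
\]
Therefore $e^wRe^{-w}=R^{1/2}(\Id+T)^{-1}R^{1/2}$. The claim follows from $\|R\|\le1$ and $\|(\Id+T)^{-1}-\Id\|\le2\|T\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p_dir}]
Lemma~\ref{p_cutoff} in the appendix provides a fixed real function $\Psi(y)=\int\hat\Psi(s)e^{\im sy}\,ds$ with $\Psi(y)=y/(1-y)$ on $[0,\frac12]$ and
\begin{equation}\label{e_Psi}
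 |\hat\Psi(s)|\le C_\beta\,e^{-|s|^\beta}\qquad\text{for every }0<\beta<1.
\end{equation}
We define
\[
 G:=\frac1\rho\,\Psi(R),\qquad B_{ij}:=\|\Pi_iG\,\Pi_j\|.
\]
The operator $G$ is self-adjoint, so $B$ is symmetric. For $\lambda\ge\rho$ we have $\rho^{-1}\Psi(\rho/(\lambda+\rho))=1/\lambda$. Hence parts (iv) and (iii) of Lemma~\ref{p_W}, applied to $\phi$, give
\begin{equation}\label{e_G}
 \nabla\phi=GW\nabla\phi=G\nabla f.
\end{equation}
Applying $\Pi_i$ to this identity proves \eqref{e_dir}. \smallskip

We turn to property (a). Let $t\le\frac1{64}$ and $\gamma(w)\le t\rho$. By Lemma~\ref{p_CT}, the skew-adjoint part of $e^wRe^{-w}$ has norm at most $8\sqrt t$. So Gronwall's lemma yields, for $s\in\R$,
\[
 \|e^we^{\im sR}e^{-w}\|=\|\exp(\im s\,e^wRe^{-w})\|\le e^{8\sqrt t\,|s|}.
\]
The $(i,j)$ block of this operator is $e^{w_i-w_j}\Pi_ie^{\im sR}\Pi_j$. Optimizing over $w$ gives
\begin{equation}\label{e_prop}
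 \|\Pi_ie^{\im sR}\Pi_j\|\le\exp\big(8\sqrt t\,|s|-\delta_{t\rho}(i,j)\big)\le\Sigma\,\exp\big(8\sqrt t\,|s|+t^{-n}\big),
\end{equation}
where $\Sigma$ is the supremum in \eqref{e_B}. We use \eqref{e_prop} with $t=\frac1{64}(1+|s|)^{-2/(2n+1)}$. Since $G=\rho^{-1}\int\hat\Psi(s)e^{\im sR}\,ds$, we get
\[
 B_{ij}\le\frac\Sigma\rho\int|\hat\Psi(s)|\exp\Big((1+64^n)(1+|s|)^{\frac{2n}{2n+1}}\Big)\,ds.
\]
The integral depends only on $n$, and it is finite by \eqref{e_Psi}. \smallskip

For property (b) we follow the argument of \cite{M}. Write $u_a=\Pi_au$. By Lemma~\ref{p_W}(i) and (ii), every $u\in D(W)$ satisfies
\[
 \skp u{Wu}\ge\sum_{a,b}A_{ab}\|u_a\|\|u_b\|\ge\rho\|u\|^2
 \qquad\text{and}\qquad
 \|\Pi_aWu\|\ge\sum_bA_{ab}\|u_b\|.
\]
The first inequality shows $W\ge\rho$, so that $G=W^{-1}$. The entries of $A^{-1}$ are nonnegative, since $A$ is positive definite with nonpositive off-diagonal entries (cf.~\cite[Lemma 9]{OR}). So the second inequality gives $\|u_i\|\le\sum_a(A^{-1})_{ia}\|\Pi_aWu\|$. Taking $u=Gv$ with $v\in\cH_j$ yields $B_{ij}\le(A^{-1})_{ij}$.
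\end{proof}

\begin{proof}[Proof of Theorem~\ref{p_main}]
By \eqref{e_rep} we have $|\cov_\mu(f,g)|\le\sum_j\|\nabla_j\phi\|\|\nabla_jg\|$. Inserting \eqref{e_dir} and using the symmetry of $B$ gives \eqref{e_cov}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_opt}]
Write $\delta=\delta_\rho(i,j)$. It is positive, because $\gamma$ is continuous and $\gamma(0)=0$. \smallskip

(i) It suffices to find a symmetric matrix $M\ge\rho\Id$ with $-\kappa_{ab}\le M_{ab}\le0$ for $a\ne b$ and $(M^{-1})_{ij}\ge e^{-\delta}/(2\rho)$. Then $H(x)=\frac12x\cdot Mx$ has the required properties. If $\delta=\infty$ we take $M=\rho\Id$, so let $\delta<\infty$.

Let $\mathcal K=\{w\in[0,\delta]^N:w_i=\delta,\ w_j=0\}$. Adding a constant to $w$ does not change $\gamma(w)$, and truncating $w$ to $[0,\delta]$ does not increase it. By compactness, $\min_{\mathcal K}\gamma\le\rho$. Equality holds, since otherwise a weight $(1+\eps)w$ would contradict \eqref{e_delta}.

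For $w\in\mathcal K$ and a probability vector $p\in\R^N$ let
\[
 E(w,p)=\sum_{a,b}\kappa_{ab}\sqrt{p_ap_b}\,\big(\cosh(w_a-w_b)-1\big).
\]
This function is continuous, convex in $w$ and concave in $p$, and $\max_pE(w,p)=\gamma(w)$. By the minimax theorem it has a saddle point $(w,p)$, with value $\rho$. Put $c_{ab}=\kappa_{ab}\sqrt{p_ap_b}$. The vector $(\sqrt{p_a})$ maximizes the Rayleigh quotient of the matrix in \eqref{e_gamma}, so it is an eigenvector. Thus
\begin{equation}\label{e_eig}
 \sum_bc_{ab}\big(\cosh(w_a-w_b)-1\big)=\rho\,p_a\qquad\text{for all }a.
\end{equation}
By truncation, $w$ minimizes $E(\cdot,p)$ among all weights with $w_i=\delta$ and $w_j=0$. Therefore
\[
 J_a:=\sum_bc_{ab}\sinh(w_a-w_b)
\]
vanishes for $a\notin\{i,j\}$. As $\sum_aJ_a=0$, we have $J:=J_i=-J_j$. Moreover $J>0$, because $E(w,p)>0$ implies
\[
 J\delta=\sum_aw_aJ_a=\frac12\sum_{a,b}c_{ab}(w_a-w_b)\sinh(w_a-w_b)>0.
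\]

Let $\tilde p_a=p_a+J/\rho$ for $a\in\{i,j\}$, and $\tilde p_a=p_a$ otherwise. Let $I=\{a:\tilde p_a>0\}$, so that $c_{ab}=0$ unless $a,b\in I$. On $\R^I$ we define a symmetric matrix $Q\ge\rho\diag(\tilde p)$ by
\[
 (Qv)_a=\sum_bc_{ab}(v_a-v_b)+\rho\,\tilde p_av_a.
\]
For $v_a=e^{w_a}$, the identity $1-e^{-y}=\sinh y-(\cosh y-1)$ and \eqref{e_eig} give
\[
 (Qv)_a=e^{w_a}\big(J_a+\rho(\tilde p_a-p_a)\big)=
 \begin{cases}2Je^\delta,&a=i,\\0,&a\ne i.\end{cases}
\]
Since $v_j=1$, this means $(Q^{-1})_{ij}=e^{-\delta}/(2J)$. Let $M_{ab}=Q_{ab}/\sqrt{\tilde p_a\tilde p_b}$ on $I$, and extend $M$ by $\rho\Id$ outside of $I$. Then $M\ge\rho\Id$. Because $\tilde p\ge p$, we have $-\kappa_{ab}\le M_{ab}\le0$ for $a\ne b$. Finally,
\[
 (M^{-1})_{ij}=\sqrt{\tilde p_i\tilde p_j}\ \frac{e^{-\delta}}{2J}\ge\frac{e^{-\delta}}{2\rho}.
\]

(ii) This is the usual semigroup argument (cf.~\cite{SZ,Y}) with our weights. Let $\gamma(w)\le\rho$. By \eqref{e_conj}, the real part of the form of $e^wWe^{-w}$ is that of $W+V_w[\cosh y-1]\ge-\rho$. Hence $\|e^we^{-sW}e^{-w}\|\le e^{\rho s}$ for $s\ge0$, and optimizing over $w$ gives $\|\Pi_ie^{-sW}\Pi_j\|\le e^{\rho s-\delta}$. Together with \eqref{e_rep}, \eqref{e_G} and Lemma~\ref{p_W}(iv), this yields
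\begin{align*}
 |\cov_\mu(f,g)|&=\Big|\int_0^\infty\skp{\nabla f}{e^{-sW}\nabla g}ds\Big|\\
 &\le\|\nabla f\|\|\nabla g\|\int_0^\infty\min\big(e^{\rho s-\delta},e^{-\rho s}\big)\,ds.
\end{align*}
The last integral is at most $2\rho^{-1}e^{-\delta/2}$.
\end{proof}

\section{Application of the covariance estimate: Decay of correlations}

We now specialize to interactions of finite range (Section~\ref{s_exp}) and to algebraically decaying interactions (Section~\ref{s_alg}).

\subsection{Exponential decay of correlations}\label{s_exp}

We sort the sites into layers such that only equal or adjacent layers interact. For example, the layer of a site may be its distance from a given set in the graph with edges $\{\kappa_{ab}>0\}$.

\begin{proposition}\label{p_exp}
Let Assumption~\ref{a_main} hold. Let $h\in\Z^N$ be such that $\kappa_{ab}=0$ whenever $|h_a-h_b|\ge2$, and let $K>0$ bound the norm of the matrix $(\kappa_{ab}|h_a-h_b|)$. Define $m>0$ by
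\begin{equation}\label{e_m}
 K(\cosh m-1)=\rho.
\end{equation}
Let $r\ge0$. If $f\in H^1(\mu)$ depends only on the spins with $h_a\ge r$, and $g\in H^1(\mu)$ only on the spins with $h_a\le0$, then
\[
 |\cov_\mu(f,g)|\le\frac{2e}K\Big(r+\frac1m\Big)^2e^{-mr}\,\|\nabla f\|\,\|\nabla g\|.
\]
\end{proposition}

\begin{remark}[Optimality of the rate]
Consider the Gaussian chain $H(x)=\frac12x\cdot Mx$ on $\{-n,\dots,n\}$ with $M_{aa}=\rho+K$ and $M_{a,a\pm1}=-K/2$. It satisfies the hypotheses with $h_a=a$. As $n\to\infty$, the covariance of $x_0$ and $x_r$ converges to $e^{-mr}/(K\sinh m)$. So $m$ cannot be increased.
\end{remark}

For instance, consider a nearest-neighbor interaction $\kappa_{ab}\le\eps$ on a subset of $\Z^d$. Taking for $h$ a lattice coordinate, we may use $K=2\eps$. So the PI gives decay in the maximum distance at the rate $\operatorname{arcosh}(1+\rho/(2\eps))$. In contrast to \cite[Proposition 3.4]{M}, the number $\eps$ need not be small.

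The proof combines Lemma~\ref{p_W} with the Phragm\'en-Lindel\"of principle. See \cite{CS,WH} for related uses of complex analysis.

\begin{proof}[Proof of Proposition~\ref{p_exp}]
We normalize $\|\nabla f\|=\|\nabla g\|=1$. By Lemma~\ref{p_W}(iv), the function
\[
 \Phi(z)=\skp{\nabla f}{(W-z)^{-1}\nabla g},\qquad z\notin\R,
\]
extends holomorphically to $\mathbb C\setminus[\rho,\infty)$, with
\begin{equation}\label{e_Phi1}
 |\Phi(z)|\le\frac1{\operatorname{dist}(z,[\rho,\infty))}.
\end{equation}
By \eqref{e_rep} and \eqref{e_G} we have $\Phi(0)=\cov_\mu(f,g)$.

For $\theta\ge0$ let $W_\theta=e^{\theta h}We^{-\theta h}$. By \eqref{e_conj}, this operator differs from a self-adjoint one by $V_h[\sinh\theta y]$, which has norm at most $K\sinh\theta$. We also have
\[
 \Phi(z)=\skp{e^{-\theta h}\nabla f}{(W_\theta-z)^{-1}e^{\theta h}\nabla g},
\]
where $\|e^{-\theta h}\nabla f\|\le e^{-\theta r}$ and $\|e^{\theta h}\nabla g\|\le1$. Therefore
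\begin{equation}\label{e_Phi2}
 |\Phi(z)|\le\frac{e^{-\theta r}}{|\Imag z|-K\sinh\theta}\qquad\text{if }|\Imag z|>K\sinh\theta.
\end{equation}

Let $\eps=(r+1/m)^{-1}\le m$ and $C_*=(K(\cosh\eps-1))^{-1}$. On the half-strip
\[
 S=\{\zeta\in\mathbb C:\ \Real\zeta\ge\eps,\ |\Imag\zeta|\le\pi/2\}
\]
we consider $z(\zeta)=\rho+K(1-\cosh\zeta)$. For $\zeta\in S$, the point $\cosh\zeta$ has nonnegative real part and satisfies
\[
 |\cosh\zeta-1|+|\cosh\zeta+1|=2\cosh(\Real\zeta).
\]
By the triangle inequality, its distance to $[-1,1]$, and hence to $(-\infty,1]$, is at least $\cosh\eps-1$. So \eqref{e_Phi1} gives $|\Phi(z(\zeta))|\le C_*$ on $S$.

On the horizontal sides of $S$ we have $|\Imag z(\zeta)|=K\sinh(\Real\zeta)$. There we use \eqref{e_Phi2} with $\theta=\Real\zeta-\eps$, together with
\[
 \sinh(\theta+\eps)-\sinh\theta\ge\sinh\eps\ge\cosh\eps-1.
\]
Altogether, $F(\zeta)=e^{r(\zeta-\eps)}\Phi(z(\zeta))$ is bounded by $C_*$ on $\partial S$ and grows at most exponentially in $S$. Applying the maximum principle to $F(\zeta)\exp(-\eta e^{\zeta/2})$ and letting $\eta\downarrow0$ gives $|F|\le C_*$ on $S$. Since $m\in S$ and $z(m)=0$ by \eqref{e_m}, we find
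\[
 |\Phi(0)|\le C_*\,e^{\eps r}e^{-mr}.
\]
The claim follows from $\eps r\le1$ and $C_*\le2/(K\eps^2)$.
\end{proof}

\subsection{Algebraic decay of correlations}\label{s_alg}

Now the sites form a finite set $\Lambda\subset\Z^d$, and $|\cdot|$ is the maximum norm on $\Z^d$. For $\alpha>0$ and $\ell\ge1$ we write
\[
 \sigma(\ell)=\begin{cases}\ell^{-\alpha},&\alpha<2,\\ \ell^{-2}(1+\log\ell),&\alpha=2,\\ \ell^{-2},&\alpha>2.\end{cases}
\]

\begin{proposition}\label{p_alg}
Let $\alpha,K,\rho>0$. There are constants $c,C>0$, depending only on $d$ and $\alpha$, with the following properties.
\begin{itemize}
\item[(i)] Let Assumption~\ref{a_main} hold with
\begin{equation}\label{e_kappa}
 \kappa_{ab}\le K|a-b|^{-d-\alpha}\qquad(a\ne b),
\end{equation}
and let $\xi\ge1$ be the smallest number with $K\sigma(\xi)\le\rho$. Then for all $f,g\in H^1(\mu)$,
\begin{equation}\label{e_alg}
 |\cov_\mu(f,g)|\le\frac C\rho\sum_{i,j\in\Lambda}\Big(1+\frac{|i-j|}\xi\Big)^{-d-\alpha}\|\nabla_if\|\,\|\nabla_jg\|.
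\end{equation}
\item[(ii)] Let $K\ge\rho$ and $\xi_0=(K/\rho)^{1/\alpha}$. For all $i\ne j$ in $\Z^d$ there are a finite set $\Lambda\ni i,j$ and a ferromagnetic Gaussian measure on $\R^\Lambda$ that satisfies the hypotheses of (i) and
\[
 \cov_\mu(x_i,x_j)\ge\frac c\rho\Big(1+\frac{|i-j|}{\xi_0}\Big)^{-d-\alpha}.
\]
\end{itemize}
\end{proposition}

So the exponent $d+\alpha$ is always optimal. For $\alpha<2$ and $K\ge\rho$ we have $\xi=\xi_0$, and \eqref{e_alg} is optimal in $|i-j|$, $\rho$ and $K$ simultaneously.

As an example we consider the formal Hamiltonian
\begin{equation}\label{e_lattice}
 H(x)=\sum_{i\in\Z^d}\psi_i(x_i)+\frac12\sum_{i,j\in\Z^d}M_{ij}x_ix_j
\end{equation}
with real spins. We suppose that, with positive constants independent of $i$ and $j$,
\begin{itemize}
\item $\psi_i=\psi_i^c+\psi_i^b$ is smooth, $(\psi_i^c)''\ge0$, and $|\psi_i^b|+|(\psi_i^b)'|\le C$,
\item $M$ is symmetric and $\sum_{j\ne i}|M_{ij}|+c\le M_{ii}$,
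\item $|M_{ij}|\le C(1+|i-j|)^{-d-\alpha}$ for some $\alpha>0$.
\end{itemize}
Because $\psi_i^b$ may be large, these conditions do not make the interaction weak. Let $\mu_\Lambda$ be the Gibbs measure in a finite volume $\Lambda$ with tempered boundary values, meaning that $\sum_{j\notin\Lambda}|M_{ij}||x_j|<\infty$ for $i\in\Lambda$.

\begin{corollary}\label{p_LSI}
For the Hamiltonian \eqref{e_lattice} the following statements are equivalent. Each is understood with a constant independent of $\Lambda$ and of the boundary values.
\begin{itemize}
\item[(1)] The measures $\mu_\Lambda$ satisfy the PI.
\item[(2)] The measures $\mu_\Lambda$ satisfy \eqref{e_cov} with $B_{ij}=C(1+|i-j|)^{-d-\alpha}$.
\item[(3)] The measures $\mu_\Lambda$ satisfy the LSI.
\end{itemize}
\end{corollary}

The equivalence of (1) and (3) was known for $\alpha>d$ \cite[Theorem 2.9]{HM}, and for $d=1$ that restriction was expected there to be the best possible one.

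\begin{proof}[Proof of Proposition~\ref{p_alg}]
Write $\nu=d+\alpha$. \smallskip

(i) Fix $i,j\in\Lambda$ and $\ell\ge1$. We use a weight with two poles, each carrying half of the exponent:
\[
 e^{w_a}=\frac{\omega(a-i)}{\omega(a-j)},\qquad\omega(k):=\Big(1+\frac{|k|}\ell\Big)^{-\nu/2}.
\]
Then $e^{w_i-w_j}=(1+|i-j|/\ell)^\nu$. We claim that, for some $C_0=C_0(d,\alpha)\ge1$,
\begin{equation}\label{e_cost}
 \gamma(w)\le C_0K\sigma(\ell).
\end{equation}
To prove this, we split the matrix in \eqref{e_gamma} into the entries with $|a-b|\le\ell$ and those with $|a-b|>\ell$.

For the first part we have $|w_a-w_b|\le\nu|a-b|/\ell\le\nu$. Its row sums, and therefore its norm, are at most
\[
 CK\ell^{-2}\sum_{1\le|k|\le\ell}|k|^{2-\nu}\le CK\sigma(\ell).
\]

For the second part we have $\kappa_{ab}\le2^\nu K\ell^{-\nu}\omega(a-b)^2$. Since $\omega(k+l)\ge2^{-\nu/2}\min(\omega(k),\omega(l))$,
\[
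 \frac{\omega(k)\,\omega(l)}{\omega(k+l)}\le2^{\nu/2}\big(\omega(k)+\omega(l)\big).
\]
Consequently,
\begin{align*}
 \omega(a-b)^2e^{w_a-w_b}
 &=\frac{\omega(b-a)\,\omega(a-i)}{\omega(b-i)}\cdot\frac{\omega(a-b)\,\omega(b-j)}{\omega(a-j)}\\
 &\le2^\nu\big(\omega(a-b)+\omega(a-i)\big)\big(\omega(a-b)+\omega(b-j)\big).
\end{align*}
Expanding the product gives four matrices in $(a,b)$. Each has norm at most
\[
 \sum_{k\in\Z^d}\omega(k)^2\le C\ell^d,
\]
where we used $\nu>d$. Indeed, this sum bounds the row sums of the symmetric matrix $\omega(a-b)^2$, and it bounds the Hilbert-Schmidt norms of the other three. The matrix with $e^{w_b-w_a}$ in place of $e^{w_a-w_b}$ is the transpose. So the second part has norm at most $CK\ell^{-\alpha}\le CK\sigma(\ell)$, and \eqref{e_cost} is proved.

Let $\alpha_0=\min(\alpha,1)$. Then $\sigma(\lambda\ell)\le\lambda^{-\alpha_0}\sigma(\ell)$ for $\lambda,\ell\ge1$. Given $0<t\le1$, we choose $\ell=(C_0/t)^{1/\alpha_0}\xi$. By \eqref{e_cost} we have $\gamma(w)\le t\rho$, and hence
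\[
 e^{-\delta_{t\rho}(i,j)}\le\Big(1+\frac{|i-j|}\ell\Big)^{-\nu}\le\Big(\frac{C_0}t\Big)^{\nu/\alpha_0}\Big(1+\frac{|i-j|}\xi\Big)^{-\nu}.
\]
The function $t^{-\nu/\alpha_0}e^{-1/t}$ is bounded. So Theorem~\ref{p_main} with $n=1$ gives \eqref{e_alg}. \smallskip

(ii) Let $Q_n=\{0,\dots,2^n-1\}^d$, and define the integer $n_0\ge0$ by $2^{n_0}\le\xi_0<2^{n_0+1}$. We take $\Lambda=(i+Q_{n_0})\cup(j+Q_{n_0})$ and equality in \eqref{e_kappa}. By Proposition~\ref{p_opt}(i), it is enough to show that $\gamma(w)\le\rho$ implies
\begin{equation}\label{e_low}
 e^{w_i-w_j}\le C\big(1+|i-j|/\xi_0\big)^\nu.
\end{equation}
Let $Q,Q'\subset\Lambda$ be translates of $Q_n$ whose union has diameter at most $D$. Testing the matrix in \eqref{e_gamma} with their indicator functions gives
\begin{equation}\label{e_test}
 2^{-2nd}\sum_{a\in Q,\,b\in Q'}\big(\cosh(w_a-w_b)-1\big)\le\xi_0^{-\alpha}D^\nu2^{-nd}.
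\end{equation}
First let $Q=Q'=i+Q_n$ and $D=2^n$, with $1\le n\le n_0$. Then \eqref{e_test} shows that the variance of $w$ over $i+Q_n$ is at most $(2^n/\xi_0)^\alpha$. So the means of $w$ over $i+Q_{n-1}$ and $i+Q_n$ differ by at most $2^{d/2}(2^n/\xi_0)^{\alpha/2}$. Summing over $n$, the mean $\bar w_i$ over $i+Q_{n_0}$ satisfies $|w_i-\bar w_i|\le C$. The same holds at $j$.

Now let $Q=i+Q_{n_0}$, $Q'=j+Q_{n_0}$ and $D=\xi_0+|i-j|$. Then \eqref{e_test} and Jensen's inequality give
\[
 \cosh(\bar w_i-\bar w_j)-1\le2^d\big(1+|i-j|/\xi_0\big)^\nu,
\]
and \eqref{e_low} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{p_LSI}]
Proposition~\ref{p_alg}(i) shows that (1) implies (2). The measures $\mu_\Lambda$ have Gaussian tails, so we may use (2) with $f=x_i$ and $g=x_j$. Then Theorem~\ref{p_OR} gives (3). Finally, the LSI implies the PI by linearization (see \cite{L}).
\end{proof}

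\appendix
\section{A cutoff function and a criterion for the LSI}

We collect two known tools. The first is a classical construction of functions with compact support and almost exponentially decaying Fourier transform (cf.~\cite{I}).

\begin{lemma}\label{p_cutoff}
There is a real function $\Psi\in C_c^\infty(\R)$ with $\Psi(y)=y/(1-y)$ on $[0,\frac12]$ whose Fourier transform satisfies \eqref{e_Psi}.
\end{lemma}

\begin{proof}
Let $a_k=c/(k\log^2(k+1))$, with $c$ chosen such that $\sum_{k\ge1}a_k=\frac18$. Let $\chi$ be the convolution of the indicator function of $[-\frac18,\frac58]$ with all the uniform distributions on $[-a_k,a_k]$, $k\ge1$. Then $\chi=1$ on $[0,\frac12]$, and $\chi$ is supported in $[-\frac14,\frac34]$. Putting one derivative on each of the first $l$ uniform densities gives
\[
 |\chi^{(l)}|\le(a_1\cdots a_l)^{-1}\le a_k^{-l}\qquad\text{for }l\le k.
\]
Let $\Psi(y)=\chi(y)\,y/(1-y)$. On the support of $\chi$, the $l$-th derivative of $y/(1-y)$ is bounded by $4(4k)^l$ for $l\le k$. The Leibniz rule gives $|\Psi^{(k)}|\le4(a_k^{-1}+4k)^k$, and hence
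\[
 |\hat\Psi(s)|\le\big(Ck\log^2(k+1)/|s|\big)^k\qquad\text{for all }k\ge1.
\]
For $k=\lceil|s|^\beta\rceil$ and large $|s|$, the right hand side is at most $e^{-k}$.
\end{proof}

\begin{theorem}[Menz, {\cite[Theorem 1.7]{M2}}]\label{p_OR}
Consider the Hamiltonian \eqref{e_lattice} under the three conditions listed after it. Suppose that $|\cov_{\mu_\Lambda}(x_i,x_j)|\le C(1+|i-j|)^{-d-\alpha}$, uniformly in $\Lambda$, in the boundary values and in $i,j\in\Lambda$. Then there is $\rho'>0$, independent of $\Lambda$ and of the boundary values, such that the LSI
\[
 \int f\log f\,d\mu_\Lambda\le\frac1{2\rho'}\int\frac{|\nabla f|^2}f\,d\mu_\Lambda
\]
holds for all smooth $f\ge0$ with $\int f\,d\mu_\Lambda=1$.
\end{theorem}

\end{document}
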